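\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}

\title[Symmetries of the Schechter interpolators]{All the symmetries of the Schechter interpolators and the classification of higher Kalton--Peck spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spaces formed by the Taylor coefficients with indices in $A$ of those functions of a Calder\'on space whose coefficients with indices in $B$ vanish. For every Banach couple, such a space depends only on the set $A-|B|$. Hence the $n!$ diagrams generated by the first $n$ Schechter interpolators contain at most $(n+3)2^{n-2}-1$ spaces. For the couple $(\ell_\infty,\ell_1)$, at any interior point, this bound is attained and all the quotient maps in the diagrams are strictly singular. We also decide exactly when one of these spaces is a subspace, a quotient or a complemented subspace of another. This answers the questions left open by Castillo, Corr\^ea, Ferenczi and Gonz\'alez.
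\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to identify and classify the Banach spaces generated by any finite number of interpolators of the complex method.

Let $\CC$ be the Calder\'on space of a couple $(X_0,X_1)$, fix $0<\theta<1$, and let $\Delta_kf=f^{(k)}(\theta)/k!$ be the Schechter interpolators \cite{Sch}. For disjoint finite sets $A\neq\emptyset$ and $B$ of nonnegative integers, put
\[
X(A|B)=\{(\Delta_af)_{a\in A}: f\in\CC,\ \Delta_bf=0\text{ for all }b\in B\}.
\]
With $[n]=\{0,\dots,n-1\}$, the $n$-th Rochberg space \cite{R} is $X([n]|\emptyset)$. These spaces are linked by the exact sequences
\begin{equation}\label{seq}
0\to X(A_1|A_2\cup B)\to X(A_1\cup A_2|B)\to X(A_2|B)\to0,
\end{equation}
where $A_1,A_2,B$ are pairwise disjoint and $A_1,A_2\ne\emptyset$. Each ordering of $\Delta_0,\dots,\Delta_{n-1}$ arranges some of the sequences in a commutative diagram.

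Castillo, Corr\^ea, Ferenczi and Gonz\'alez \cite{CCFG} treated $n=3$ for the couple $(\ell_\infty,\ell_1)$ at $1/2$. They found several unexpected identities, such as $X(0|2)=X(0|1)$, which reduce the contents of the six diagrams to eleven spaces. These are $\ell_2$, the Kalton--Peck space $Z_2$ \cite{KP}, the third Rochberg space $Z_3$, two Orlicz spaces $\ell_f,\ell_g$, the spaces $\wedge=X(0,2|1)$ and $\bigcirc=X(0,1|2)$, and the duals of the last four. They left two questions open. The first is whether $\bigcirc$ has a complemented copy of $\ell_2$, together with the strict singularity of two quotient maps defined on $\bigcirc^*$. The second is what happens for $\theta\ne1/2$ and for weighted spaces, since their proofs of the symmetries use self-duality.

We show that everything is governed by one invariant, the \emph{type}
\[
K(A|B)=\{|A|+|B|-1-a:a\in A\}\subset\Z.
\]
The types of the eleven spaces are
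\[
\begin{array}{c|c|c|c|c|c|c|c|c|c|c}
\ell_g^*&\ell_f^*&\ell_2&\ell_f&\ell_g&\wedge^*&\bigcirc^*&Z_2&\wedge&\bigcirc&Z_3\\ \hline
-2&-1&0&1&2&-1,1&-1,0&0,1&0,2&1,2&0,1,2
\end{array}
\]
For $(\ell_\infty,\ell_1)$ at $\theta=1/p$ we denote the space of type $K$ by $Y_p(K)$, and the Rochberg space $Y_p([n])$ by $Z_p^{(n)}$.

The closest later work that we know of is by Castillo, Gonz\'alez and Pino \cite{CGP}. They obtained the results on basic sequences, on operators and on unconditional structure listed below in the case $p=2$, $K=[n]$, and identified the Orlicz spaces $X(k\,|\,[n]\setminus\{k\})$ for $p=2$. The singularity of the sequences between Rochberg spaces comes from \cite{KP,CCK}, and their duality from \cite{R,CCC}. That $Z_p^{(n)}$ is a Fenchel--Orlicz space is due to Androulakis, Cazacu and Kalton \cite{ACK} for $n=2$ and to Corr\^ea \cite{Cor} in general. We use a different Young function, defined on Laurent polynomials, which describes all the types at once.

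Section \ref{s:diag} deals with arbitrary couples. Section \ref{s:model} describes the spaces $Y_p(K)$ and Section \ref{s:disj} studies their disjoint sequences. The structure theorems occupy Sections \ref{s:op} to \ref{s:prop}, and weighted spaces appear in Section \ref{s:w}. The results are the following.

\begin{itemize}
\item \textbf{Symmetries valid for every couple and every $\theta$}
\begin{enumerate}
\item Spaces of the same type are isomorphic by an explicit diagonal map (Theorem \ref{sym}).
\item The first $n$ interpolators generate exactly $(n+3)2^{n-2}-1$ types (Corollary \ref{count}).
\end{enumerate}
\item \textbf{Properties shared by all the spaces $Y_p(K)$, $1<p<\infty$}
\begin{enumerate}
\item $Y_p(K)$ is hereditarily $\ell_p$ and its dual is $Y_{p'}(|K|-1-K)$ (Theorems \ref{op} and \ref{model}).
\item Each of its infinite dimensional complemented subspaces contains a complemented copy of $Z_p^{(|K|)}$ (Theorem \ref{op}).
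\item In every sequence \eqref{seq} the quotient map is strictly singular and the embedding is strictly cosingular (Corollary \ref{sing}).
\item If $|K|\ge2$, no infinite dimensional complemented subspace has local unconditional structure (Corollary \ref{lust}). This applies in particular to $\bigcirc$ and $\bigcirc^*$.
\end{enumerate}
\item \textbf{Classification}
\begin{enumerate}
\item $Y_p(L)$ embeds in $Y_p(K)$ if and only if $L\subset K$, or $L\subset[\,|K|\,]$, or some nonzero rational function $\rho$ vanishing at $0$ and at $\infty$ satisfies $\rho(s)s^l\in\operatorname{span}\{(1+s)^k:k\in K\}$ for all $l\in L$ (Theorem \ref{emb}). Duality gives the quotients.
\item Different types give non-isomorphic spaces, so there are no further symmetries (Theorem \ref{class}).
\item $Y_p(L)$ is isomorphic to a complemented subspace of $Y_p(K)$ exactly when $L=K$ or $L=[\,|K|\,]$ (Theorem \ref{class}).
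\end{enumerate}
\end{itemize}

\section{Preliminaries}

Scalars are complex. Put $\Sigma=X_0+X_1$, $\mathbb S=\{0\le\operatorname{Re}z\le1\}$ and $\zeta=z-\theta$. As in \cite[Section 4.1]{BL}, $\CC$ consists of the bounded continuous $f:\mathbb S\to\Sigma$, analytic in the interior, such that $t\mapsto f(j+it)$ belongs to $C_0(\mathbb R,X_j)$ for $j=0,1$. We write $\Delta_A=(\Delta_a)_{a\in A}$, so that $X(A|B)=\Delta_A(\ker\Delta_B)$. With the quotient norm this is a Banach space continuously contained in $\Sigma^A$. By the closed graph theorem, the coordinatewise bijections between Banach spaces that appear below are isomorphisms.

An operator is \emph{strictly singular} if it is not bounded below on any infinite dimensional subspace. Sums of strictly singular operators are strictly singular, and $I-S$ is Fredholm when $S$ is strictly singular \cite[Section 2.c]{LT}. An operator with strictly singular adjoint is strictly cosingular.

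We write $\lesssim$ and $\approx$ for inequalities up to constants. These constants, also denoted $C$, depend only on $p$, on the types involved and on the data fixed at the start of a proof. The conjugate exponent of $p$ is $p'$.

\section{Diagrams generated by $n$ interpolators}\label{s:diag}

The diagram of a permutation $(a_1,\dots,a_n)$ of $[n]$ consists of the spaces $X(a_i,\dots,a_j\,|\,a_{j+1},\dots,a_n)$, $i\le j$, and of the sequences \eqref{seq} obtained by cutting $a_i,\dots,a_j$ into two intervals. For $n=3$ these are the diagrams of \cite{CCFG}. In this section the couple is arbitrary.

Let $\EE$ be defined like $\CC$, except that $\|f(z)\|_\Sigma$ and $\|f(j+it)\|_{X_j}$ are only required to grow at most polynomially. If $f\in\EE$, then $e^{-\zeta^{4N}}f$ belongs to $\CC$ and has the same first $N$ Taylor coefficients as $f$. So the set $X(A|B)$ can be computed with $\EE$ in place of $\CC$.

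Put $\EE^0=\EE$ and $\EE^{m+1}=\{F\in\EE:F'\in\EE^m\}$, where derivatives are extended by continuity to $\mathbb S$. By induction, the spaces $\EE^m$ decrease and are stable under multiplication by polynomials. Moreover, if $f\in\EE^m$ and $f(\theta)=0$, then $g=f/\zeta\in\EE^m$. This also follows by induction, from $g'=(f'-g)/\zeta$.

\begin{lemma}\label{prim}
Let $m,b\ge0$ be integers and let $\vartheta=\zeta\,d/dz$.
\begin{enumerate}
\item[(a)] Differentiation maps $\EE^{m+1}$ onto $\EE^m$.
\item[(b)] $\vartheta-b$ maps $\EE^{m+1}$ onto $\EE^m\cap\ker\Delta_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\EE^m$. In (a) put $h=f$. In (b), where $\Delta_bf=0$, put $h=\zeta^{-b-1}f$. In both cases $h$ has zero residue at $\theta$, so it has a primitive $H$ on $\mathbb S\setminus\{\theta\}$, continuous up to the boundary. Write $H(1)-H(0)=x_1-x_0$ with $x_j\in X_j$. After adding a constant to $H$ we have $H(0)=x_0$ and $H(1)=x_1$. Then
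\[
H(j+it)=x_j+i\int_0^th(j+is)\,ds
\]
is continuous and of polynomial growth in $X_j$. Also $H$ grows at most polynomially in $\Sigma$. In case (a) we get $H\in\EE$, hence $H\in\EE^{m+1}$.

In case (b), $H$ has a pole of order at most $b$. So $F=\zeta^bH\in\EE$, and $(\vartheta-b)F=f$. If $F\in\EE^j$ with $j\le m$, then $F'=(f+bF)/\zeta\in\EE^j$, that is, $F\in\EE^{j+1}$. Thus $F\in\EE^{m+1}$. The opposite inclusion follows from $\Delta_k\vartheta=k\Delta_k$.
\end{proof}

Put $\pi_B(x)=\prod_{b\in B}(x-b)$.

\begin{theorem}\label{sym}
For every couple and every $\theta$, the set
\[
\Big\{\Big(\frac{a!}{\pi_B(a)}\,x_a\Big)_{a\in A}:x\in X(A|B)\Big\},
\]
with coordinates listed in increasing order of $a$, depends only on $A-|B|$. In particular, spaces of the same type are isomorphic, and the set $\Delta_a(\ker\Delta_B)$ depends only on $|B|-a$.
\end{theorem}

\begin{proof}
Let $m=|B|$. Since $\Delta_k(\vartheta-b)=(k-b)\Delta_k$, applying Lemma \ref{prim}(b) once for each element of $B$ gives
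\[
\EE\cap\ker\Delta_B=\pi_B(\vartheta)\,\EE^m.
\]
Now $\Delta_a\pi_B(\vartheta)F=\pi_B(a)F^{(a)}(\theta)/a!$. Hence, with $S=A-m$, the set in the statement is
\[
\{(F^{(s+m)}(\theta))_{s\in S}:F\in\EE^m\}.
\]
By Lemma \ref{prim}(a) this set does not change if $S$ is kept fixed and $m$ is increased by one. Finally, $K(A|B)=|S|-1-S$ determines $S$.
\end{proof}

\begin{corollary}\label{count}
The $n!$ diagrams generated by $\Delta_0,\dots,\Delta_{n-1}$ contain exactly $(n+3)2^{n-2}-1$ types, hence at most that many non-isomorphic spaces.
\end{corollary}

\begin{proof}
A set $S\subset\Z$ with $k$ elements equals $A-|B|$ for some disjoint $A,B\subset[n]$ if and only if $S+m\subset[n]$ for some $0\le m\le n-k$. There are $\binom nk$ such sets with $\min S\ge0$. For each $1\le m\le n-k$ there are $\binom{n-1}{k-1}$ with $\min S=-m$. Summing over $1\le k\le n$ gives $2^n-1+(n-1)2^{n-2}$.
\end{proof}

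\begin{remark}
Theorem \ref{sym} does not extend to general analytic families. Let $1\le w_m\to\infty$ and consider the functions $w^{z^2}g(z)$, with $g\in H^\infty(\mathbb D,\ell_2)$, at the point $0$. Then $\Delta_0(\ker\Delta_1)=\ell_2$, whereas $\Delta_0(\ker\Delta_2)=\{x\in\ell_2:x\log w\in\ell_2\}$.
\end{remark}

\section{Identification of the spaces for the scale of $\ell_p$-spaces}\label{s:model}

In Sections \ref{s:model} to \ref{s:prop} the couple is $(\ell_\infty,\ell_1)$ and $\theta=1/p$. The letters $K,L$ denote nonempty finite subsets of $\Z$, and $n=|K|$.

\subsection{Laurent polynomials}
Let $V_K=\operatorname{span}\{t^k:k\in K\}$. Put $V_K^\gamma=\{f(\cdot+\gamma):f\in V_K\}$ for $0\le\gamma<\infty$, and $V_K^\infty=V_{[n]}$. The space $V_K$ is the solution space of an Euler equation. Thus there are constants $\kappa_j$ such that, for every $\gamma\in[0,\infty]$, the space $V_K^\gamma$ is the solution space on $(0,\infty)$ of
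\begin{equation}\label{euler}
g^{(n)}(s)=\sum_{j<n}\kappa_j\,(s+\gamma)^{j-n}g^{(j)}(s).
\end{equation}
We write $J_tf=(f(t),\dots,f^{(n-1)}(t))$ and $|f|_t=\max_{[t,t+1]}|f|$.

\begin{lemma}\label{ode}
\begin{enumerate}
\item[(a)] If $\gamma_i\to\gamma$ in $[0,\infty]$ and $g_i\in V_K^{\gamma_i}$ is bounded in $L_1[1,2]$, then a subsequence converges locally uniformly on $(0,\infty)$ to an element of $V_K^\gamma$.
\item[(b)] For $f\in V_K$ and $t\ge1$, we have $|f|_t\approx\|J_tf\|\approx\int_t^{t+1}|f|$ and $|f'|_t\lesssim|f|_t$.
\item[(c)] For $f\in V_K$, $t\ge0$ and $T>0$,
\[
\max_{T/2\le s\le3T}\big(|f(t+s)|+T|f'(t+s)|\big)^p\lesssim\frac1T\int_T^{2T}|f(t+s)|^p\,ds.
\]
\item[(d)] There is $d\geq1$ such that $|f|_s\lesssim(1+|s-t|)^d|f|_t$ for $f\in V_K$ and $s,t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of \eqref{euler} are continuous in $\gamma\in[0,\infty]$. So $g$ and $g'$ depend continuously on $(\gamma,J_1g)$, locally uniformly on $(0,\infty)$. By compactness,
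\[
\max_{[1/2,3]}(|g|+|g'|)\lesssim\|J_1g\|\lesssim\int_1^2|g|
\]
uniformly in $\gamma$. This gives (a). It gives (b) with $g(s)=f(t-1+s)$, and (c) with $g(s)=f(t+Ts)$, which belongs to $V_K^{t/T}$.

For (d), take $u_0,\dots,u_{n-1}\in V_K$ with $u_j^{(i)}(1)=\delta_{ij}$ for $i<n$. Then $f(s)=\sum_jf^{(j)}(t)\,t^ju_j(s/t)$. If $1/2\le s/t\le2$, then $|t^ju_j(s/t)|\lesssim|s-t|^j$. Otherwise $1\le s,t\le2|s-t|$, and the Laurent polynomial $t^ju_j(s/t)$ is bounded by a constant times a power of $|s-t|$. Now use (b).
\end{proof}

\subsection{The spaces $Y_p(K)$}
For a Laurent polynomial $f$ define
\[
\Phi(f)=\int_1^\infty\big(e^{t/p}|f(t)|-1\big)_+\,e^{-t}\,dt.
\]
This is a finite convex function on each $V_K$, and it vanishes only at $0$. For a sequence $x=(x(m))_{m\ge1}$ in $V_K$ put $\Phi(x)=\sum_m\Phi(x(m))$. Let $Y_p(K)$ be the Fenchel--Orlicz space of those $x$ for which
\[
\|x\|=\inf\{\lambda>0:\Phi(x/\lambda)\le1\}<\infty.
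\]
If $L\subset K$, then $Y_p(L)$ is a closed subspace of $Y_p(K)$. We write $fe_i$ for the sequence with $f$ in position $i$ and zeros elsewhere.

We say that $x$ is \emph{$\Lambda$-dominated by $(t_m)$} if
\[
t_m\ge1,\qquad\sum_me^{-t_m}\le1,\qquad|x(m)|_{t_m}\le\Lambda e^{-t_m/p}.
\]
Here $m$ may range over any set containing the support of $x$.

\begin{lemma}\label{level}
Let $f\in V_K$ and $t\ge1$.
\begin{enumerate}
\item[(a)] If $|f|_t\le\Lambda e^{-t/p}$, then $\Phi(f)\le C_\Lambda e^{-t}$.
\item[(b)] $|f|_t\lesssim e^{-t/p}\,(1+e^t\Phi(f))$.
\item[(c)] If $x$ is $\Lambda$-dominated, then $\|x\|\lesssim\Lambda$. Any $j$ vectors of norm at most $1$ are $C_j$-dominated by a common sequence.
\item[(d)] If $x$ is $\Lambda$-dominated by $(t_m)$ and $\|x\|\ge1/2$, then $\sum_m|x(m)|_{t_m}^p\ge\eta$, where $\eta>0$ depends only on $\Lambda,p,K$.
\end{enumerate}
\end{lemma}

\begin{proof}
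(a) By Lemma \ref{ode}(d), $e^{s/p}|f(s)|\lesssim\Lambda(1+|s-t|)^de^{(s-t)/p}$. So the integrand of $\Phi(f)$ vanishes for $s\le t-C_\Lambda$. The rest of the integral is at most a constant times $e^{-t}$, because $p>1$.

(b) Use $\int_t^{t+1}e^{s/p}|f(s)|e^{-s}ds\le\Phi(f)+e^{-t}$ and Lemma \ref{ode}(b).

(c) The first claim follows from (a), applied to $x/\Lambda$, and convexity. For the second, apply (b) with $e^{-t_m}=\frac1{3(j+1)}\big(2^{-m}+\sum_{i\le j}\Phi(x_i(m))\big)$.

(d) By (c), for a small fixed $\e$ the coordinates with $|x(m)|_{t_m}\le\e e^{-t_m/p}$ form a vector of norm less than $1/4$. The other coordinates, indexed by a set $D$, form a vector $x'$ with $\|x'\|>1/4$. By (a),
\[
1<\Phi(4x')\le C_{4\Lambda}\sum_{m\in D}e^{-t_m}\le C_{4\Lambda}\,\e^{-p}\sum_m|x(m)|^p_{t_m}.\qedhere
\]
\end{proof}

By (a) and (b), $\Phi(2f)\lesssim\Phi(f)$ near $0$. Hence $Y_p(K)=\{x:\Phi(x)<\infty\}$, and the coordinates form a symmetric $n$-dimensional Schauder decomposition. The same two estimates give $\Phi(\lambda t^k)\approx|\lambda|^p\log^{kp}(1/|\lambda|)$ for small $\lambda$. So $Y_p(\{k\})$ is the corresponding Orlicz space, and $Y_p(\{0\})=\ell_p$.

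\begin{prop}\label{roch}
For $x=(x_a)_{a<N}$ put
\[
\hat x(m)(t)=\sum_{a<N}x_a(m)\frac{t^{N-1-a}}{(N-1-a)!}.
\]
Then $x\mapsto\hat x$ is an isomorphism of $X([N]|\emptyset)$ onto $Y_p([N])$.
\end{prop}

\begin{proof}
Observe that $\hat x(m)^{(j)}(t)$ is the coefficient of $\zeta^{N-1-j}$ in $e^{t\zeta}\sum_ax_a(m)\zeta^a$. Suppose that $\hat x$ is finitely supported and $\Lambda$-dominated by $(t_m)$. The Taylor polynomial $P_m$ of degree less than $N$ of $e^{t_m\theta}e^{t_m\zeta}\sum_ax_a(m)\zeta^a$ then has coefficients $\lesssim\Lambda$. The function
\[
F(z)=e^{-\zeta^{4N}}\big(e^{-t_mz}P_m(\zeta)\big)_m
\]
satisfies $\|F\|_\CC\lesssim\Lambda$ and $\Delta_{[N]}F=x$. By density, every element of $Y_p([N])$ is $\hat x$ for some $x\in X([N]|\emptyset)$.

We prove the converse by induction on $N$. Let $x\in X([N]|\emptyset)$. Then $x_0\in(\ell_\infty,\ell_1)_\theta=\ell_p$, and we may assume $\|x_0\|_p^p\le1/e$. On the support of $x_0$ put $e^{-t_m}=|x_0(m)|^p$ and
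\[
\hat y(m)(t)=x_0(m)(t-t_m)^{N-1}/(N-1)!,
\]
and put $\hat y(m)=0$ elsewhere. Then $\hat y\in Y_p([N])$ and $y_0=x_0$, which settles $N=1$. For $N>1$ we have $x-y=\Delta_{[N]}G$ with $G\in\CC$ and $G(\theta)=0$. Thus $\hat x-\hat y$ is the sequence associated with $\Delta_{[N-1]}(G/\zeta)$, and it lies in $Y_p([N-1])$.
\end{proof}

\begin{lemma}\label{quot}
Let $k\in K$ and $n\ge2$. Acting coordinatewise, $q_kf=f'-kf/t$ maps $Y_p(K)$ onto $Y_p((K\setminus\{k\})-1)$, with kernel $Y_p(\{k\})$. Consequently, for $K_1\subsetneq K$,
\begin{equation}\label{quoteq}
Y_p(K)/Y_p(K_1)\simeq Y_p\big((K\setminus K_1)-|K_1|\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $q_kt^l=(l-k)t^{l-1}$ and $|q_kf|_t\lesssim|f|_t$. Given $g\in q_k(V_K)$ and $t\ge1$, let $f\in V_K$ be the preimage with $f(t)=0$. Differentiating $f'(s)=g(s)+kf(s)/s$ gives $\|J_tf\|\lesssim\sum_{j<n-1}|g^{(j)}(t)|$, so $|f|_t\lesssim|g|_t$. Lemma \ref{level}(c) yields boundedness and surjectivity. Iteration yields \eqref{quoteq}.
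\end{proof}

\begin{theorem}\label{model}
$X(A|B)\simeq Y_p(K(A|B))$, and every $K$ is the type of some pair $(A,B)$. The space $Y_p(K)$ is reflexive, and its dual is isomorphic to $Y_{p'}(K^*)$, where $K^*=|K|-1-K$.
\end{theorem}

\begin{proof}
Take $N$ with $A\cup B\subset[N]$. Put $K_0=N-1-([N]\setminus B)$ and $K_1=N-1-([N]\setminus(A\cup B))$. By Proposition \ref{roch} and \eqref{quoteq},
\[
X(A|B)\simeq Y_p(K_0)/Y_p(K_1)\simeq Y_p(K(A|B)).
\]
Given $K$, take $m$ large, $A=n+m-1-K$, and any set $B$ of $m$ nonnegative integers disjoint from $A$. Then $K(A|B)=K$.

We next recall, in the present notation, the duality of Rochberg spaces \cite{R,CCC}. On $V_{[N]}$ the form
\[
\langle f,g\rangle=\sum_{j<N}(-1)^jf^{(j)}(t)g^{(N-1-j)}(t)
\]
does not depend on $t$. Let $x\in Y_p([N])$ and $y\in Y_{p'}([N])$ be unit vectors. The proof of Lemma \ref{level}(c) gives one sequence $(t_m)$ that dominates both, each with its own exponent. So $\sum_m|\langle x(m),y(m)\rangle|\lesssim\sum_me^{-t_m}\le1$.

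Conversely, let $y\in Y_{p'}([N])$ be a finitely supported unit vector, $C$-dominated by $(t_m)$. By Lemma \ref{ode}(b) we can choose $x(m)$ with $|x(m)|_{t_m}\le|y(m)|_{t_m}^{p'-1}$ and $\langle x(m),y(m)\rangle\gtrsim|y(m)|_{t_m}^{p'}$. By Lemma \ref{level}(c) and (d), $\|x\|\lesssim1$ and $\sum_m\langle x(m),y(m)\rangle\gtrsim1$. Hence $Y_p([N])$ and $Y_{p'}([N])$ are dual to each other. They are therefore reflexive, and so are their subquotients.

Finally, $\langle t^k,t^l\rangle\ne0$ exactly when $k+l=N-1$. So the annihilator of $Y_p(K_i)$ is $Y_{p'}(K_i')$, with $K_i'=N-1-([N]\setminus K_i)$. If $K=(K_0\setminus K_1)-|K_1|$, then by \eqref{quoteq} the dual of $Y_p(K)$ is
\[
Y_{p'}(K_1')/Y_{p'}(K_0')\simeq Y_{p'}\big(|K_0|-1-(K_0\setminus K_1)\big)=Y_{p'}(K^*).\qedhere
\]
\end{proof}

\section{Disjoint sequences}\label{s:disj}

The first lemma is a vector version of the compactness argument of Lindenstrauss and Tzafriri for Orlicz spaces \cite[Section 4.a]{LT}.

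\begin{lemma}\label{transfer}
Let $V$ be a finite dimensional normed space, and let $u_i:V\to Y_p(K)$ and $v_i:V\to Y_p(L)$ be uniformly bounded linear maps. Assume that the ranges of the $u_i$ are disjointly supported, and likewise for the $v_i$. Assume also that $\|\sum v_if_i\|\le\Gamma\|\sum u_if_i\|$ for all finite families $(f_i)$ in $V$. Then there are $r>0$, a subsequence, and numbers $\delta_i\to0$ such that along the subsequence
\[
\Phi(v_if)\le2\Phi(\Gamma u_if)+\delta_i\qquad(\|f\|\le r).
\]
\end{lemma}

\begin{proof}
We may assume $\Gamma=1$. Choose $r$ so that $\|u_if\|,\|v_if\|\le1/2$ when $\|f\|\le r$. The convex functions $\Phi\circ u_i$ and $\Phi\circ v_i$ are bounded by $1$ on the ball of radius $2r$. So along a subsequence they converge uniformly on the ball of radius $r$, say to $\Psi\le1/2$ and $\Psi'$.

If $k\Psi(f)<1$, then a sum of $k$ vectors $u_if$ with distinct large indices has norm at most $1$. So does the corresponding sum of the $v_if$, whence $k\Psi'(f)\le1$. Take the largest such integer $k$, or let $k\to\infty$ if $\Psi(f)=0$. This gives $\Psi'(f)\le2\Psi(f)$.
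\end{proof}

The next lemma says that, after averaging over scales, $\Phi$ behaves like an $L_p$-norm. For $y\in Y_p(K)$ dominated by $(t_m)$, put
\[
M_y(t)=e^t\Phi(e^{-t/p}y),\qquad G_y(s)=\sum_m|y(m)(t_m+s)|^p.
\]

\begin{lemma}\label{average}
Fix $\beta>0$. Let $T$ be large in terms of $\beta,p,K$, and let $y$ be $T^\beta$-dominated by $(t_m)$. If $I\subset[T/2,3T]$ is an interval and $I^+$ is its $\sqrt T$-neighbourhood, then
\[
\int_IM_y\lesssim\int_{I^+}G_y+\frac{|I|}T,\qquad\int_IG_y\lesssim\int_{I^+}M_y+\frac{|I|}T.
\]
\end{lemma}

\begin{proof}
Fix $m$ and put $h(s)=e^{t_m/p}|y(m)(t_m+s)|$ for $s\ge1-t_m$, and $h(s)=0$ otherwise. By Lemma \ref{ode}(d), $h(s)\lesssim T^\beta(1+|s|)^d$. Let $\psi(r,u)=e^{-r}(e^{r/p}u-1)_+$. The coordinate $m$ contributes
\[
e^{-t_m}\int_{\mathbb R}\psi(s-t,h(s))\,ds\ \text{ to }M_y(t),\qquad e^{-t_m}h(s)^p\ \text{ to }G_y(s).
\]
Since $\sum e^{-t_m}\le1$, it suffices to prove both inequalities for a single $h$, without the factor $e^{-t_m}$.

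Let $t\in I$. Then $h(t+r)\lesssim T^{\beta+d}(1+|r|)^d$. So $\psi(r,h(t+r))=0$ for $r\le-\sqrt T$, and its integral over $r\ge\sqrt T$ is at most $1/T$. The first inequality now follows from Fubini's theorem and the identity $\int_{\mathbb R}\psi(r,u)\,dr=u^p/(p-1)$.

For the second, let $s\in I$ and $u=h(s)$. If $u\le1/T$, then $u^p\le1/T$. Otherwise $|\log u|\lesssim\log T$. We have $\psi(r,u)\gtrsim u^p$ when $1\le r+p\log u\le2$, and all such $r$ satisfy $|r|\le\sqrt T$. In both cases $h(s)^p\lesssim\int_{I^+}\psi(s-t,h(s))\,dt+1/T$. Integrate over $s\in I$.
\end{proof}

We now construct block operators. Their prototypes on $Z_2$ and on Rochberg spaces are in \cite{Kal,CF}. Here the domain is $Z_p^{(n)}$, whatever the type $K$ of the target. For $t\ge1$ let $\iota_t:V_{[n]}\to V_K$ be the linear bijection defined by $J_t(\iota_tf)=J_0f$. By \eqref{euler}, $(\iota_tf)(t+\cdot)\to f$ locally uniformly as $t\to\infty$. So there are numbers $\tau_i\ge1$ such that
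\begin{equation}\label{flat}
\tfrac12|f|_h\le|\iota_tf|_{t+h}\le2|f|_h\qquad(t\ge\tau_i,\ 1\le h\le i+2,\ f\in V_{[n]}).
\end{equation}

\begin{prop}\label{block}
Let $D_1,D_2,\dots$ be disjoint finite subsets of $\N$. For $m\in D_i$ let $t_m\ge\tau_i$ and $\alpha_m\in\mathbb C$ satisfy
\begin{equation}\label{data}
\sum_{m\in D_i}e^{-t_m}\le1,\qquad|\alpha_m|\le\Lambda e^{-t_m/p},\qquad\sigma_i:=\sum_{m\in D_i}|\alpha_m|^p\ge\eta>0.
\end{equation}
Define $(Wz)(m)=\alpha_m\iota_{t_m}z(i)$ for $m\in D_i$, with $(Wz)(m)=0$ elsewhere, and
\[
(Px)(i)=\sigma_i^{-1}\sum_{m\in D_i}|\alpha_m|^{p-1}\,\overline{\operatorname{sgn}\alpha_m}\;\iota_{t_m}^{-1}x(m).
\]
Then $W:Z_p^{(n)}\to Y_p(K)$ and $P:Y_p(K)\to Z_p^{(n)}$ have norms bounded in terms of $\Lambda,\eta,p,K$, and $PW=I$. In particular, $Y_p(K)$ contains a complemented copy of $Z_p^{(n)}$.
\end{prop}

\begin{proof}
Clearly $PW=I$. Let $\|z\|\le1$ and put $e^{-h_i}=\frac16(\Phi(z(i))+2^{-i})$. Then $1\le h_i\le i+2$, and $z$ is $C$-dominated by $(h_i)$. By \eqref{flat}, $Wz$ is $2C\Lambda$-dominated by the numbers $t_m+h_i$, $m\in D_i$.

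Now let $x$ be $1$-dominated by $(s_m)$, and put $e^{-h_i}=\frac16(\sum_{m\in D_i}e^{-s_m}+2^{-i})$. Again $1\le h_i\le i+2$ and $\sum e^{-h_i}\le1$. We use \eqref{flat}, Lemma \ref{ode}(d), and the elementary inequality
\[
e^{-u/p'}e^{-v/p}(1+|u-v|)^d\lesssim e^{-u}+e^{-v}
\]
with $u=t_m+h_i$ and $v=s_m$. They give
\begin{align*}
|(Px)(i)|_{h_i}&\lesssim\sum_{m\in D_i}e^{-t_m/p'}(1+|t_m+h_i-s_m|)^de^{-s_m/p}\\
&\lesssim e^{h_i/p'}\sum_{m\in D_i}\big(e^{-t_m-h_i}+e^{-s_m}\big)\lesssim e^{-h_i/p}.
\end{align*}
So $P$ is bounded. For the last assertion take large sets $D_i$, $t_m=\log|D_i|$ and $\alpha_m=e^{-t_m/p}$.
\end{proof}

\section{Operators on the spaces}\label{s:op}

Let $\partial:Y_p(K)\to Y_p(K-1)$ be coordinatewise differentiation. It is bounded by Lemmas \ref{ode}(b) and \ref{level}(c).

\begin{prop}\label{deriv}
The operator $\partial$ is strictly singular.
\end{prop}

\begin{proof}
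Otherwise, by a gliding hump argument, $\partial$ is bounded below on the span of a normalized disjoint sequence. Lemma \ref{transfer} provides $\Gamma$ and $r$ with the following property. For each $T$, some term $y$ of the sequence satisfies
\[
\Phi(\lambda y)\le2\Phi(\Gamma\lambda\,\partial y)+e^{-4T}\qquad(|\lambda|\le r).
\]
Let $y$ be $C$-dominated by $(t_m)$, and put $x=T^dy$. For large $T$, both $x$ and $\Gamma\partial x$ are $T^{d+1}$-dominated by $(t_m)$, and $M_x\le2M_{\Gamma\partial x}+e^{-T}$ on $[T/2,3T]$. Take $I=[T,2T]$. Two applications of Lemma \ref{average}, followed by Lemma \ref{ode}(c), give
\[
\int_IG_x\lesssim\int_{I^+}M_{\Gamma\partial x}+1\lesssim\int_{T/2}^{3T}G_{\partial x}+1\lesssim T^{-p}\int_IG_x+1.
\]
The integrals are finite, so $\int_IG_x\lesssim1$. On the other hand, Lemma \ref{ode}(c), (d) and Lemma \ref{level}(d) give
\[
\frac1T\int_IG_x\gtrsim\sum_m|x(m)|^p_{t_m+T}\gtrsim\sum_m|y(m)|^p_{t_m}\gtrsim1.
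\]
This is a contradiction for large $T$.
\end{proof}

\begin{lemma}\label{approx}
There are $\Lambda,\eta>0$, depending only on $p$ and $K$, with the following property. Given an infinite dimensional closed subspace $E\subset Y_p(K)$ and numbers $\e_i>0$, there are data satisfying the hypotheses of Proposition \ref{block} and unit vectors $x_i\in E$ such that $\|x_i-W(1e_i)\|\le\e_i$ for all $i$.
\end{lemma}

\begin{proof}
The inclusion $Y_p(K)\to c_0(V_K)$ is strictly singular, since $Y_p(K)$ is reflexive. By Proposition \ref{deriv}, so is $x\mapsto(\partial x,x)\in Y_p(K-1)\oplus c_0(V_K)$.

Suppose that $D_1,\dots,D_{i-1}$ have been chosen, and let $\e>0$ be small. There is a unit vector $x\in E$ vanishing on these sets, with $\|\partial x\|\le\e$ and with $\sup_m|x(m)|_1$ as small as we wish. On the support of $x$ put
\[
e^{-t_m}=\tfrac16\big(\Phi(x(m))+\Phi(x(m)'/\e)\big).
\]
Since $\Phi$ is continuous, we can ensure that $t_m\ge\tau_i$ for all $m$. By Lemma \ref{level}(b), $x$ is $C$-dominated and $\partial x$ is $C\e$-dominated by $(t_m)$.

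Put $\alpha_m=x(m)(t_m)$ and $w(m)=\alpha_m\iota_{t_m}1$. Then
\[
J_{t_m}(x(m)-w(m))=\big(0,x(m)'(t_m),\dots,x(m)^{(n-1)}(t_m)\big)
\]
has norm $\lesssim|x(m)'|_{t_m}\lesssim\e e^{-t_m/p}$. Hence $\|x-w\|\lesssim\e$, and this remains true after restricting $w$ to a large finite subset $D_i$ of the support of $x$. For small $\e$ we get $\|x-w\|\le\min(\e_i,1/2)$. Since $|w(m)|_{t_m}\approx|\alpha_m|$, Lemma \ref{level}(d) gives the last condition in \eqref{data}.
\end{proof}

\begin{theorem}\label{op}
Let $E$ be an infinite dimensional closed subspace of $Y_p(K)$.
\begin{enumerate}
\item[(a)] $E$ contains a copy of $\ell_p$.
\item[(b)] An operator on $Y_p(K)$ that is bounded below on $E$ is bounded below on a complemented copy of $Z_p^{(n)}$.
\item[(c)] If $E$ is complemented, it contains a complemented copy of $Z_p^{(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $W$, $P$ and $(x_i)$ from Lemma \ref{approx}, with $\sum\e_i$ small. The bounds for $W$ and $P$ do not depend on the $\e_i$. The vectors $1e_i$ span the subspace $H=Y_p(\{0\})=\ell_p$ of $Z_p^{(n)}$. So $(x_i)$ is equivalent to the basis of $\ell_p$, which proves (a).

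The rest follows the pattern of \cite{KP,Kal}. For $n\ge2$ the map $\partial=q_0:Z_p^{(n)}\to Z_p^{(n-1)}$ is onto, is strictly singular and has kernel $H$. Thus, for every $n$:

\smallskip
$(*)$ Each infinite dimensional closed subspace of $Z_p^{(n)}$ contains a normalized weakly null sequence whose distance to $H$ tends to $0$.
\smallskip

Call \emph{tail} the subspace of $Z_p^{(n)}$ formed by the vectors whose first $j$ coordinates vanish, for some $j$. Tails are complemented and isometric to $Z_p^{(n)}$.

(b) Let $R$ be the operator. If $\sum\e_i$ is small enough, $RW$ is bounded below on $H$. Suppose that $RW$ is not bounded below on any tail. Then there is a normalized disjoint sequence $(z_j)$ with $\|RWz_j\|\le2^{-j}$, and $RW$ is compact on its closed span. This contradicts $(*)$. So $R$ is bounded below on the image under $W$ of a tail, and this image is complemented.

(c) Let $Q$ be a projection onto $E$, and put $S=I-PQW$. Then
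\[
S(1e_i)=P(I-Q)\big(W(1e_i)-x_i\big),
\]
so $S$ is compact on $H$. By $(*)$, $S$ is strictly singular. Therefore $PQW$ is Fredholm, and it maps some tail isomorphically onto a subspace of finite codimension. The identity of that tail thus factors through $E$.
\end{proof}

\section{Comparison of the spaces}\label{s:emb}

By Theorem \ref{op}(a), the spaces $Y_p(K)$ and $Y_q(L)$ are totally incomparable when $p\ne q$. For equal exponents we have the following.

\begin{theorem}\label{emb}
$Y_p(L)$ is isomorphic to a subspace of $Y_p(K)$ if and only if one of these conditions holds:
\begin{enumerate}
\item[(i)] $L\subset K$;
\item[(ii)] $L\subset[n]$, where $n=|K|$;
\item[(iii)] there is a rational function $\rho\ne0$ with $\rho(0)=\rho(\infty)=0$ and $\rho V_L\subset V_K^1$.
\end{enumerate}
In each case $|L|\le|K|$. Moreover, $Y_p(L)$ is isomorphic to a quotient of $Y_p(K)$ if and only if the pair $(L^*,K^*)$ satisfies one of the conditions.
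\end{theorem}

Condition (iii) is a finite linear system in the coefficients of $\rho(s)s^{\min L}\in V_K^1$. For example, $\rho(s)=s(1+s)^{-3}$ shows that $\wedge^*$ embeds in $Y_2(\{-3,-2,-1\})$.

\begin{proof}
The assertion on quotients follows from the one on subspaces and Theorem \ref{model}.

\emph{Sufficiency.} Case (i) is clear, and (ii) follows from Proposition \ref{block}. Assume (iii). The only pole of $\rho$ is $-1$, so $|\rho(s)|\lesssim\min(s,1/s)$ for $s>0$. Also $\rho$ has no zeros in some interval $(0,s_0]$. With $c_j=2^j\log3$ for $j\ge0$, we get
\begin{equation}\label{dyadic}
\sum_j|\rho(s/c_j)|\lesssim1\lesssim\max_j|\rho(s/c_j)|\qquad(s\ge1).
\end{equation}
For $f\in V_L$ put $(U_jf)(t)=\rho(t/c_j-1)f(t-c_j)$. By (iii), $U_jf\in V_K$. Choose disjoint sets $D_{ij}\subset\N$ with $|D_{ij}|=e^{c_j}$, and define $(Rx)(m)=e^{-c_j/p}U_jx(i)$ for $m\in D_{ij}$. Then
\[
\Phi(R(fe_i))=\sum_j\int_{1-c_j}^\infty\big(e^{s/p}|(U_jf)(c_j+s)|-1\big)_+e^{-s}\,ds.
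\]
We have $|U_jf|_{c_j+1}\lesssim|f|_1$. By Lemma \ref{ode}(d), the integrands therefore vanish for $s\le1$ when $|f|_1$ is small. For $s\ge1$ we have $(U_jf)(c_j+s)=\rho(s/c_j)f(s)$. Since $u\mapsto(u-1)_+$ is superadditive on $[0,\infty)$, \eqref{dyadic} gives
\[
\Phi(x/C)\le\Phi(Rx)\le\Phi(Cx)
\]
for all $x$ of small norm. Together with the doubling property of $\Phi$, this shows that $R$ is an isomorphic embedding.

\emph{Necessity.} Let $R:Y_p(L)\to Y_p(K)$ be an embedding. By reflexivity, $R(fe_i)\to0$ weakly for each $f\in V_L$. Passing to a subsequence and perturbing, we may assume that the maps $u_if=R(fe_i)$ have disjointly supported ranges. Apply Lemma \ref{transfer} in both directions. We obtain $\Gamma$ and $r$ such that for every $T$ one of the maps $u=u_i$ satisfies
\begin{equation}\label{two}
\Phi(uf)\le2\Phi(\Gamma f)+e^{-T^3},\qquad\Phi(f)\le2\Phi(\Gamma uf)+e^{-T^3}\qquad(|f|_1\le r).
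\end{equation}
Let $T$ be large; no constant below depends on $T$. Put $f_l(s)=s^l$ for $l\in L$. Choose a sequence $(t_m)$ that $C$-dominates all the vectors $uf_l$, and define
\[
\varphi_{l,m}(s)=s^{-l}\,(uf_l)(m)(t_m+s)\qquad(s>0).
\]

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\sum_m\int_\tau^{2\tau}|\varphi_{l,m}(s)|^p\,\frac{ds}s\approx1\qquad(\sqrt T\le\tau\le T^2).
\end{equation}
Let $f=\tau^{-l}f_l$ and $t\in[\tau/2,3\tau]$. Then $|f|_t\approx1$. By Lemma \ref{level}(a) and (b), $e^t\Phi(\Gamma e^{-t/p}f)\lesssim1$, and $e^t\Phi(\Lambda e^{-t/p}f)\ge1$ for a suitable constant $\Lambda$. For large $T$ we can apply \eqref{two} to $e^{-t/p}f$ and to $\Lambda e^{-t/p}f$. This yields
\[
M_{uf}(t)\lesssim1,\qquad M_{\Gamma\Lambda uf}(t)\ge1/4.
\]
Both $uf$ and $\Gamma\Lambda uf$ are $\tau^\beta$-dominated by $(t_m)$ for a fixed $\beta$. Lemma \ref{average}, with $\tau$ in place of $T$, and Lemma \ref{ode}(c) give $\int_\tau^{2\tau}G_{uf}\approx\tau$. Since $G_{uf}(s)=(s/\tau)^{lp}\sum_m|\varphi_{l,m}(s)|^p$, the claim follows.

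\emph{Step 2.} We claim that, for $k,l\in L$,
\begin{equation}\label{step2}
\sum_m\int_T^{2T}|\varphi_{k,m}(s)-\varphi_{l,m}(s)|^p\,\frac{ds}s\lesssim T^{-1/2}.
\end{equation}
Divide $[T,2T]$ into intervals of length between $\sqrt T$ and $2\sqrt T$. Let $I$ be one of them, let $\tau$ be its left endpoint, and put $f=\tau^{-k}f_k-\tau^{-l}f_l$. For $t\in I^+$ we have $|f|_t\lesssim T^{-1/2}$. By Lemma \ref{level}(a) and convexity, $e^t\Phi(\Gamma e^{-t/p}f)\lesssim T^{-1/2}$. So \eqref{two} gives $M_{uf}\lesssim T^{-1/2}$ on $I^+$, and Lemma \ref{average} gives $\int_IG_{uf}\lesssim|I|\,T^{-1/2}$. For $s\in I$,
\[
(uf)(m)(t_m+s)=(s/\tau)^k\varphi_{k,m}(s)-(s/\tau)^l\varphi_{l,m}(s),
\]
and both coefficients are $1+O(T^{-1/2})$. Summing over $I$, and using \eqref{step1} for the error terms, we obtain \eqref{step2}.

\emph{Step 3.} Fix $k\in L$. For $\nu\in\Z$ put $N_\nu(g)=\int_{2^\nu}^{2^{\nu+1}}|g(s)|^p\,ds/s$, and let $g_{l,m}(s)=\varphi_{l,m}(Ts)$. By \eqref{step1} and \eqref{step2}, the sum over $m$ of
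\[
\Theta_m=\sum_{|\nu|\le\frac12\log_2T}2^{-|\nu|/2}N_\nu(g_{k,m})+\sqrt T\,\sum_{l\in L}N_0(g_{l,m}-g_{k,m})
\]
is $\lesssim1$, whereas $\sum_mN_0(g_{k,m})\gtrsim1$. So there is $m=m(T)$ with $N_0(g_{k,m})>0$ and $\Theta_m\lesssim N_0(g_{k,m})$. Put $\rho_l^T=g_{l,m}/N_0(g_{k,m})^{1/p}$. These functions are bounded in $L_p[1,2]$, and $s^l\rho_l^T(s)\in V_K^{t_m/T}$.

By Lemma \ref{ode}(a), along some sequence $T\to\infty$ we have $t_m/T\to\gamma\in[0,\infty]$ and $\rho_l^T\to\rho_l$ locally uniformly, with $s^l\rho_l(s)\in V_K^\gamma$. The functions $\rho_l$ are rational and agree on $[1,2]$. Hence they are all equal to one function $\rho$, and
\[
\rho V_L\subset V_K^\gamma,\qquad N_0(\rho)=1,\qquad N_\nu(\rho)\lesssim2^{|\nu|/2}\quad(\nu\in\Z).
\]
A pole at $0$ or at $\infty$ would make $N_\nu(\rho)$ grow at least like $2^{p|\nu|}$ in one direction. So $\rho$ is finite at both points.

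\emph{Step 4.} If $\gamma=0$ or $\gamma=\infty$, then $\rho$ is a Laurent polynomial, hence a nonzero constant. This gives (i) or (ii), respectively.

Otherwise a dilation reduces to $\gamma=1$. The degrees at $\infty$ of the nonzero elements of $V_K^1$ form the set $K$. Their orders of vanishing at $0$ form the set $[n]$, because \eqref{euler} is regular there. So $\rho(\infty)\ne0$ implies (i), and $\rho(0)\ne0$ implies (ii). The remaining case is (iii).
\end{proof}

\begin{corollary}\label{equal}
Let $|L|=|K|=n$ and $L\ne K$. Then $Y_p(L)$ embeds in $Y_p(K)$ if and only if either $L=[n]$, or $L=[n]-i$ and $K=[n]-j$ with $0<i<j$.
\end{corollary}

\begin{proof}
In case (iii) we have $\rho V_L=V_K^1$. Let $\rho$ vanish to order $i\ge1$ at $0$ and to order $i'\ge1$ at $\infty$. Comparing orders and degrees as in Step 4 gives $L+i=[n]$ and $L-i'=K$. For the converse use $\rho(s)=s^i(1+s)^{-j}$.
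\end{proof}

\begin{theorem}\label{class}
\begin{enumerate}
\item[(a)] If $Y_p(K)$ and $Y_q(L)$ embed in each other, then $p=q$ and $K=L$. In particular, the diagrams generated by $N$ interpolators contain exactly $(N+3)2^{N-2}-1$ pairwise non-isomorphic spaces.
\item[(b)] $Y_p(L)$ is isomorphic to a complemented subspace of $Y_p(K)$ if and only if $L=K$ or $L=[\,|K|\,]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We know that $p=q$ and $|K|=|L|=n$. Suppose $K\ne L$. Corollary \ref{equal}, applied in both directions, gives $L=[n]-i$ and $K=[n]-j$ with $i,j\ge0$. It then gives both $i<j$ and $j<i$, which is absurd. The count comes from Corollary \ref{count} and Theorem \ref{model}.

(b) Sufficiency is in Proposition \ref{block}. Conversely, suppose that $Y_p(L)$ is complemented in $Y_p(K)$. By Theorem \ref{op}(c) it contains $Z_p^{(n)}$, so Theorem \ref{emb} gives $|L|=n$. If $L\ne K$ and $L\ne[n]$, then $L=[n]-i$ with $i>0$. But $Y_{p'}(L^*)$ embeds in $Y_{p'}(K^*)$, and $L^*=[n]+i\ne K^*$. This contradicts Corollary \ref{equal}.
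\end{proof}

\section{Further properties of the spaces}\label{s:prop}

\begin{corollary}\label{sing}
If $|L|<|K|$, then every operator $Y_p(K)\to Y_p(L)$ is strictly singular and every operator $Y_p(L)\to Y_p(K)$ is strictly cosingular. In particular, this holds for the two maps of every sequence \eqref{seq}, and none of these sequences splits.
\end{corollary}

\begin{proof}
By Theorem \ref{op}(b), an operator on $Y_p(K)$ that is not strictly singular is bounded below on a copy of $Z_p^{(|K|)}$. This space does not embed in $Y_p(L)$, by Theorem \ref{emb}. The second assertion follows by duality.
\end{proof}

The subspaces $X(A\,|\,[N]\setminus A)$ of the Rochberg spaces are the $Y_p(K)$ with $\min K\ge0$. For them the theorem on basic sequences of \cite{KP,CCFG,CGP} takes the following form.

\begin{prop}\label{basic}
Let $\min K\ge0$. Every normalized basic sequence in $Y_p(K)$ has a subsequence equivalent to the unit vector basis of $Y_p(\{k\})$ for some $k\in K\cup[n]$. All these values of $k$ occur.
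\end{prop}

\begin{proof}
By reflexivity we may assume that the sequence $(y_i)$ is disjoint. Let $y_i$ be $C$-dominated by $(t_{i,m})_m$. The polynomials $h_{i,m}(s)=e^{t_{i,m}/p}y_i(m)(t_{i,m}+s)$ lie in a fixed compact set $\mathcal B$ of polynomials of bounded degree. For small $\lambda$ we have $e^{s/p}|\lambda h(s)|\le1$ whenever $s\le1$ and $h\in\mathcal B$. Hence
\[
\Phi(\lambda y_i)=\int_{\mathcal B}\Phi(\lambda h)\,d\mu_i(h),\qquad\mu_i=\sum_me^{-t_{i,m}}\delta_{h_{i,m}}.
\]
Pass to a subsequence so that $\mu_i\to\mu$ weak$^*$ and, with $\Psi(\lambda)=\int\Phi(\lambda h)\,d\mu$, we have $|\Phi(\lambda y_i)-\Psi(\lambda)|\le2^{-i}$ for small $\lambda$. By Lemma \ref{level}(d), $\mu$ is not concentrated at $0$.

Let $k$ be the largest degree that carries positive $\mu$-measure. Almost every $h$ satisfies $|h(s)|\lesssim s^k$ for $s\ge1$. On a set of positive measure, $|h(s)|\gtrsim s^k$ for all $s$ beyond a fixed $s_0$. So $\Psi(\lambda)\approx\Phi(\lambda t^k)$ for small $\lambda$, and the subsequence is equivalent to the basis of $Y_p(\{k\})$.

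Finally, let $k\ge0$. Condition (iii) for $L=\{k\}$ forces $k\in[n]$, by the order of vanishing at $0$. So Theorem \ref{emb} shows that $Y_p(\{k\})$ embeds in $Y_p(K)$ exactly when $k\in K\cup[n]$.
\end{proof}

\begin{corollary}\label{lust}
If $|K|\ge2$, no infinite dimensional complemented subspace of $Y_p(K)$ has Gordon--Lewis local unconditional structure. In particular, $Y_p(K)$ has no unconditional basis and no complemented copy of $\ell_p$.
\end{corollary}

\begin{proof}
We argue as in \cite{CGP}. The property passes to complemented subspaces, so otherwise $Z_p^{(n)}$ would have it, by Theorem \ref{op}(c). Casazza and Kalton \cite[Theorem 3.8]{CK} proved that a space with this property and with an unconditional decomposition into subspaces of uniformly bounded dimension has an unconditional basis. By Proposition \ref{basic}, a subsequence of that basis would span a complemented copy of some $Y_p(\{k\})$ in $Z_p^{(n)}$. This contradicts Theorem \ref{class}(b).
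\end{proof}

\begin{remark}
For $p=2$ and the types $\{1,2\}$ and $\{-1,0\}$, Corollaries \ref{sing} and \ref{lust} answer the first question of \cite{CCFG}. The spaces $\bigcirc$ and $\bigcirc^*$ have no complemented copy of $\ell_2$ and no unconditional basis, and the maps $q_{1,2}$ and $q_{2,1}$ of that paper are strictly singular.

By Proposition \ref{block}, each of $\wedge,\bigcirc,\wedge^*,\bigcirc^*$ contains a complemented copy of $Z_2$. So $\wedge$ contains $\ell_f$, contrary to a claim in the proof of Proposition 7.12 of the arXiv version of \cite{CCFG}. The statement of that proposition is correct: by Corollary \ref{equal}, none of the four spaces even embeds in another.
\end{remark}

\section{The case of weighted spaces}\label{s:w}

We finish with the weighted part of the second question of \cite{CCFG}. Let $X$ be a sequence space in which the unit vectors form a $1$-unconditional basis, and write $X(w)=\{x:wx\in X\}$. Consider a couple $(X(w_0),X(w_1))$ with positive weights, and put $w_\theta=w_0^{1-\theta}w_1^\theta$.

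\begin{prop}
For this couple every sequence \eqref{seq} splits, $X(A|B)\simeq X^{|A|}$, and
\[
\Delta_a(\ker\Delta_B)=X\big(w_\theta\,(1+|\log(w_1/w_0)|)^{|B|-a}\big).
\]
\end{prop}

\begin{proof}
After multiplying by $w_\theta$ and changing the weights by bounded factors, we may assume that $w_j(m)=e^{(j-\theta)t_m}$ with $t_m\in\mathbb R$ and $|t_m|\ge1$. The interpolation space is then $X$ \cite{Cal}. Let $X_K$ be the space of sequences $(f_m)$ in $V_K$ such that $(\|J_{t_m}f_m\|)_m\in X$. The maps $J_{t_m}$ give $X_K\simeq X^{|K|}$.

If the coefficients of the polynomials $P_m$ of degree less than $N$ form $N$ elements of $X$, then $e^{-\zeta^{4N}}(e^{-t_m\zeta}P_m(\zeta))_m\in\CC$. The proof of Proposition \ref{roch}, with these fixed $t_m$, therefore identifies $X([N]|\emptyset)$ with $X_{[N]}$.

The estimates for $J_t$ in the proof of Lemma \ref{quot} hold for $|t|\ge1$. So $q_k$ maps $X_K$ onto $X_{(K\setminus\{k\})-1}$, and choosing the preimage with $f_m(t_m)=0$ now defines a bounded \emph{linear} right inverse. As in Theorem \ref{model}, we get $X(A|B)\simeq X_{K(A|B)}$ by a diagonal map. The quotient map of \eqref{seq} has the same kernel as a composition of maps $q_k$, so the sequence splits. For $A=\{a\}$ the type is $\{|B|-a\}$, which gives the formula.
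\end{proof}

\end{document}
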